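\documentclass[letterpaper, 11 pt]{article}
\usepackage{fullpage,amsthm, amsmath, amssymb, amsfonts}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\OMt}{\mathrm{OM}^{\mathrm{trop}}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting Regular Triangulations of $\Delta_{n-1} \times \Delta_{d-1}$\\ and Realizable Tropical Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
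\maketitle

\begin{abstract}
Generic arrangements of tropical hyperplanes are classified by the regular triangulations of $\Delta_{n-1} \times \Delta_{d-1}$. Santos asked how many of these there are, and the answer was recently found for fixed $d$. In this paper, we show that their number is $\binom{n+d-2}{d-1}^{(1+o(1))(n-1)(d-1)}$, whatever the relative size of $n$ and $d$. For $n=d$ this is $4^{(1+o(1))n^3}$. The same construction counts realizable oriented matroids of large rank, and shows that there are $2^{(1/4+o(1))m^3}$ representable matroids on $m$ elements.
\end{abstract}

\section{Introduction}

Triangulations of a product of two simplices appear in the study of determinants, of generalized permutohedra and of tropical convexity (\cite{GKZ}, \cite{SZ}, \cite{Postnikov}, \cite{Santos}).

In \cite{DS}, Develin and Sturmfels identified the combinatorial types of tropical point configurations with the regular subdivisions of $\Delta_{n-1} \times \Delta_{d-1}$. Ardila and Develin abstracted these types to tropical oriented matroids \cite{AD}. Oh and Yoo proved that every triangulation gives one \cite{OY}, and Horn extended this to all subdivisions \cite{Horn}. So the realizable tropical oriented matroids are the regular subdivisions, and one would like to know how many there are. Santos bounded the number of regular triangulations and asked for its order of growth, which he expected to be $(nd)^{\Theta(nd)}$ \cite{Santos}. Allamigeon, Chen, Gaubert and Goaoc recently showed that it is $n^{(d-1)^2n+o(n)}$ when $d$ is fixed \cite{ACGG}. This rules out the expected answer, but it does not give the count when both simplices grow. In this paper, we answer the question for all $n$ and $d$. If $\RT(n,d)$ is the number of regular triangulations and $n,d\geq 2$, then
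$$\log \RT(n,d) = (1+o(1))\,(n-1)(d-1)\log\binom{n+d-2}{d-1} \qquad \text{as } n+d\to\infty .$$
The binomial coefficient is the number of maximal simplices in each triangulation. In particular $\RT(n,n)=4^{(1+o(1))n^3}$. Our proof covers all cases in which both $n$ and $d$ tend to infinity, and we rely on \cite{ACGG} when one of them is bounded.

The construction also applies to ordinary matroids. Goodman and Pollack \cite{GP} and Alon \cite{Alon} counted real configurations and real matroids, with estimates that are sharp when the rank is small compared to the number of elements. Nelson showed that at most $2^{m^3/4}$ matroids on $m\geq 12$ elements are representable over some field \cite{Nelson}. As far as we know, the correct constant in front of $m^3$ had not been determined. We show that it is $1/4$, already for real matroids. We also show that real and tropically realizable oriented matroids are equally numerous, to first order in the exponent, in every large rank. For fixed rank this is a result of \cite{ACGG}, motivated by the comparison of linear programs with mean payoff games. In that comparison the rank is part of the input, so growing rank is the case of interest.

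In section $2$, we describe regular subdivisions by optimal matchings and bound their number from above. In section $3$, we recall realizability for tropical and ordinary oriented matroids, and give the upper bound for the latter. In section $4$, we construct the examples that match these bounds, and prove the main result, Theorem~\ref{thm:main}. In section $5$, we discuss what remains open.

\section{Regular Triangulations of $\Delta_{n-1} \times \Delta_{d-1}$ and Optimal Matchings}

Throughout the paper, logarithms are natural, we assume $n\geq d\geq 2$ unless stated otherwise, and we put
$$N=\binom{n+d-2}{d-1}.$$
Note that $N\geq 2^{d-1}$. We identify the vertices of $\Delta_{n-1} \times \Delta_{d-1}$ with the edges of $K_{n,d}$, and also with the entries of an $n\times d$ matrix. The left vertices of $K_{n,d}$ will be called rows, and the right vertices columns. All objects that we count are labeled.

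\begin{definition}
Let $W$ be a real $n\times d$ matrix. Given $u\in\RR^n$ and $x\in\RR^d$ with $u_i+x_j\leq W_{ij}$ for all $i,j$, the edges $(i,j)$ where equality holds form a \newword{cell}. The collection of cells is the \newword{regular subdivision} $\Sub(W)$. We call $W$ \newword{generic} if its alternating sum along every cycle of $K_{n,d}$ is nonzero.
\end{definition}

Generic matrices are dense. If $W$ is generic then every cell is a forest, so $\Sub(W)$ is a triangulation. We write $\RT(n,d)$ for the number of regular triangulations and $\RS(n,d)$ for the number of regular subdivisions, so that $\RT(n,d)\leq \RS(n,d)$.

\begin{definition}
A \newword{minor} is a pair $\mu=(I,J)$ with $I\subseteq[n]$, $J\subseteq[d]$ and $|I|=|J|\geq 1$. A \newword{matching} of $\mu$ is a perfect matching $M$ between $I$ and $J$. Its weight $W(M)$ is the sum of $W_{ij}$ over $(i,j)\in M$. It is \newword{optimal} if no matching of $\mu$ has smaller weight.
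\end{definition}

Each entry lies in exactly $\sum_k\binom{n-1}{k}\binom{d-1}{k}=N$ minors. The next lemma is standard; see \cite{Postnikov} and \cite{OY2} for the case of triangulations.

\begin{lemma}
\label{lem:matchings}
We have $\Sub(W)=\Sub(W')$ if and only if $W$ and $W'$ have the same optimal matchings in every minor.
\end{lemma}

\begin{proof}
We claim that a subgraph $G$ lies in a cell exactly when every matching contained in $G$ is optimal. If $G$ lies in the cell of $(u,x)$, this follows by summing the inequalities $u_i+x_j\leq W_{ij}$ over matchings.

Suppose that $G$ lies in no cell. Then the system consisting of $u_i+x_j\leq W_{ij}$ for all edges and $u_i+x_j\geq W_{ij}$ for the edges of $G$ has no solution. It is a system of difference constraints in the $u_i$ and the $-x_j$. So there is a simple cycle of negative length in the digraph that has a forward arc $i\to j$ of length $W_{ij}$ for each edge, and a backward arc $j\to i$ of length $-W_{ij}$ for each edge of $G$. The backward arcs of this cycle form a matching in $G$, and the forward arcs form a lighter matching of the same minor. This proves the claim.

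By the claim, the optimal matchings determine the maximal cells, and hence the subdivision. Conversely, subsets of optimal matchings are optimal, so the optimal matchings are exactly the matchings that lie in a cell.
\end{proof}

The upper bound comes from adding up the optimal matchings of all minors. For triangulations this gives a vertex of the Newton polytope of the product of all minors (\cite{GKZ}, \cite{SZ}), and counting lattice points of this kind is also how the upper bounds of \cite{ACGG} are proved. The argument goes back to Chow's bound for threshold functions \cite{Chow}.

\begin{proposition}
\label{prop:upper}
We have $\RS(n,d)\leq (d^2N+1)^{(n-1)(d-1)}$.
\end{proposition}

\begin{proof}
For each regular subdivision $\Sub$, choose $W$ with $\Sub=\Sub(W)$. Call an entry active in a minor $\mu$ if it lies in an optimal matching of $\mu$. For each $\mu$, list exactly $d^2$ optimal matchings, with repetitions allowed, that cover all active entries of $\mu$. Let $Z(\Sub)$ be the sum of the $0/1$ matrices of all listed matchings. Its entries are integers between $0$ and $d^2N$, and its row and column sums do not depend on $\Sub$. So there are at most $(d^2N+1)^{(n-1)(d-1)}$ possibilities for $Z(\Sub)$.

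Suppose that $Z(\Sub)=Z(\Sub')$, where $\Sub'=\Sub(W')$. The two lists then have the same total $W$-weight, and they contain the same number of matchings of each minor. Hence every matching in the list of $\Sub'$ is optimal for $W$. By symmetry, $W$ and $W'$ have the same active entries in each minor. By linear programming duality, a matching of $\mu$ is optimal exactly when all its entries are active in $\mu$. So $\Sub=\Sub'$ by Lemma~\ref{lem:matchings}.
\end{proof}

\section{Realizable Tropical Oriented Matroids and Oriented Matroids}

In this section, we define the other families that we are going to count.

\begin{definition}[\cite{AD}]
The rows of a real $n\times d$ matrix $W$ define an arrangement of $n$ tropical hyperplanes. The \newword{type} of a point $x\in\RR^d$ is $(A_1,\cdots,A_n)$, where $A_i$ is the set of $j$ that maximize $x_j-W_{ij}$. A tropical oriented matroid is \newword{realizable} if it is the collection of all types of such an arrangement.
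\end{definition}

Viewed as subgraphs of $K_{n,d}$, the types are the cells of $\Sub(W)$ that meet every row, and these include all maximal cells. So $\RS(n,d)$ is the number of realizable tropical oriented matroids with parameters $(n,d)$, as shown in \cite{DS}.

\begin{definition}
Take a real $(n+d)\times d$ matrix of rank $d$. Its \newword{oriented matroid} is the list of the signs of its $d\times d$ subdeterminants, up to a global sign. Its \newword{matroid} records only which of them vanish. We write $\OM(n,d)$ and $\Mat(n,d)$ for the numbers of oriented matroids and matroids obtained this way.

An oriented matroid is \newword{tropically realizable} if, for all small $t>0$, it comes from a matrix with entries $\pm t^{a}$ in which the expansion of each $d\times d$ subdeterminant has a unique term of lowest order in $t$. We write $\OMt(n,d)$ for the number of these.
\end{definition}

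Tropically realizable oriented matroids are the linear version of the tropical order types of \cite{ACGG}; see also \cite{CLY}. They are uniform and realizable. Both $\OMt(n,d)$ and $\Mat(n,d)$ are at most $\OM(n,d)$.

Given a real $n\times d$ matrix $A$, let $\hat A$ be obtained by stacking the $d\times d$ identity matrix on top of $A$. Up to signs that do not depend on $A$, the $d\times d$ subdeterminants of $\hat A$ are $1$ and the numbers $\det A_\mu$, where $\mu$ ranges over all minors. So the oriented matroid of $\hat A$ carries the same information as the signs of all $\det A_\mu$, and its matroid tells us which $\det A_\mu$ vanish.

For the upper bound we follow \cite{GP} and \cite{Alon}, using the following form of Warren's theorem.

\begin{theorem}[\cite{Warren}, \cite{PR}]
\label{thm:warren}
Take $s$ real polynomials of degree at most $D$ in $k$ variables, where $s\geq k$. The number of vectors in $\{-,0,+\}^s$ that occur as their list of signs at a point of $\RR^k$ is at most $(8eDs/k)^k$.
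\end{theorem}

\begin{proposition}
\label{prop:upperOM}
We have $\OM(n,d)\leq 2^{n+d}(32eN)^{nd}$.
\end{proposition}

\begin{proof}
Choose $d$ independent rows, in one of at most $2^{n+d}$ ways. After a change of basis they form the identity matrix, and the other rows form an $n\times d$ matrix $A$. Apply Theorem~\ref{thm:warren} to the polynomials $\det A_\mu$. Here $k=nd$, $D=d$ and $nd\leq s\leq\binom{n+d}{d}\leq 4nN/d$.
\end{proof}

The last thing we need is a way to read optimal matchings from determinants. Fix a matrix $\sigma$ with entries $\pm1$. For $t>0$, let $A(W,t)$ be the matrix with entries $\sigma_{ij}t^{W_{ij}}$. Each matching $M$ of a minor $\mu$ contributes a term $\pm t^{W(M)}$ to $\det A(W,t)_\mu$. The sign of this term does not depend on $W$ or $t$, and we call it the \newword{sign} of $M$.

\begin{lemma}
\label{lem:leading}
\begin{enumerate}
\item Suppose that $M$ is the unique optimal matching of $\mu$ for every $W$ in a compact set. Then for all small $t$ and all $W$ in this set, $\det A(W,t)_\mu$ is nonzero and has the sign of $M$.
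\item If $W$ is generic, then the oriented matroid of $\hat A(W,t)$ is the same for all small $t$, and it is tropically realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there is $g>0$ such that all other matchings of $\mu$ weigh at least $W(M)+g$ on the whole set. The first claim holds as soon as $d!\,t^g<1$.

If $W$ is generic, every minor has a unique optimal matching. Replace the zeros of the identity matrix in $\hat A(W,t)$ by $t^L$. For large $L$, this does not change the lowest order term of any $d\times d$ subdeterminant, which proves the second claim.
\end{proof}

\section{Measuring the Entries of a Matrix}

The upper bounds say that each entry of a matrix contributes at most about $N$ possibilities. We are going to show that almost all entries can do so at the same time.

Here is the idea. Suppose that a minor has only two matchings that can be optimal, and that exactly one of them uses the entry $(i,j)$. Then the optimal matching tells us how $W_{ij}$ compares with an alternating sum of other entries. If this sum runs along a cycle through the whole minor, then different minors give different sums. With about $N$ such minors, we can measure $W_{ij}$ against about $N$ thresholds. Comparing free parameters with many fixed thresholds is a familiar way to prove lower bounds, and \cite{Sauermann} and \cite{ACGG} do so by first fixing a small part of the configuration. In \cite{ACGG} the fixed part is a small fraction of the rows. When $n$ and $d$ are comparable, a small fraction of the rows has far fewer than $N$ minors. So our fixed part will meet almost every row and column, while containing few entries. The difficulty is then that each minor contains many of the entries that we want to vary, and all but one of them must be kept out of its optimal matching. A small number of extra rows and columns will take care of this.

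Fix an integer $q\geq3$, and put $b=\lfloor n/q\rfloor-9$ and $b'=\lfloor d/q\rfloor-9$. We assume that $b'\geq1$. Let $\Gamma$ be the set of pairs $(p,p')$ of distinct elements of $[q]$ such that
$$1\leq p'-p\leq3,\qquad\text{or}\qquad p'\leq3,\qquad\text{or}\qquad p\geq q-2 .$$
Then $|\Gamma|\leq 9q$. So we can choose disjoint \newword{blocks} $B_1,\cdots,B_q$ of $b$ rows each, disjoint blocks $B'_1,\cdots,B'_q$ of $b'$ columns each, and, outside the blocks, a separate row $s_\gamma$ and column $c_\gamma$ for each $\gamma\in\Gamma$.

\begin{definition}
We divide the entries into three kinds.
\begin{itemize}
\item The \newword{cheap} entries are those of $B_p\times B'_p$ for each $p$, together with those of $B_p\times\{c_\gamma\}$ and $\{s_\gamma\}\times B'_{p'}$ for each $\gamma=(p,p')\in\Gamma$.
\item The \newword{connectors} are the entries $(s_\gamma,c_\gamma)$.
\item All other entries are \newword{expensive}.
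\end{itemize}
Let $U$ be the matrix that is $0$ on cheap entries, $-1$ on connectors and $q-1$ on expensive entries. The entries of $B_k\times B'_l$ with $k\neq l$ are expensive, and we call them \newword{free}. Their number is
$$F=q(q-1)\,b\,b'.$$
\end{definition}

Now we define the minors that will measure a free entry.

\begin{definition}
Let $e=(i,j)\in B_k\times B'_l$ be a free entry. List the elements of $[q]\setminus\{k,l\}$ as $p_1<\cdots<p_{q-2}$, and put $p_0=k$ and $p_{q-1}=l$. For $1\leq h\leq q-1$, the pair $\gamma=(p_{h-1},p_h)$ lies in $\Gamma$, and we write $s_h$ and $c_h$ for $s_\gamma$ and $c_\gamma$. For $1\leq h\leq q-2$, choose nonempty sets $I_h\subseteq B_{p_h}$ and $J_h\subseteq B'_{p_h}$ of equal size. The minor with
$$\text{rows }\ \{i,s_1,\cdots,s_{q-1}\}\cup I_1\cup\cdots\cup I_{q-2},\qquad \text{columns }\ \{j,c_1,\cdots,c_{q-1}\}\cup J_1\cup\cdots\cup J_{q-2}$$
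is called a \newword{probe} of $e$.
\end{definition}

Every free entry has $K^{q-2}$ probes, where $K=\binom{b+b'}{b'}-1$. Notice that a probe of $e$ contains no column of $B'_k$ and no row of $B_l$. The value $q-1$ on expensive entries was chosen so that the connectors of a probe can pay for one expensive entry, but only if all of them are used.

\begin{lemma}
\label{lem:coarse}
Every matching $M$ of a probe of $e=(i,j)$ has $U(M)\geq0$. If $U(M)=0$, then $M$ has one of the following forms.
\begin{enumerate}
\item[(0)] It consists of $(i,c_1)$, $(s_{q-1},j)$ and, for each $h\leq q-2$, a matching of $\{s_h\}\cup I_h$ with $J_h\cup\{c_{h+1}\}$ by cheap entries.
\item[(1)] It consists of $(i,j)$, the $q-1$ connectors $(s_h,c_h)$ and, for each $h\leq q-2$, a matching of $I_h$ with $J_h$.
\end{enumerate}
All matchings of these two forms have $U(M)=0$.
\end{lemma}

\begin{proof}
Inside the probe, the entries that are not expensive are $(i,c_1)$, $(s_{q-1},j)$, the connectors $(s_h,c_h)$, and the entries of $\{s_h\}\times J_h$, $I_h\times J_h$ and $I_h\times\{c_{h+1}\}$ for $h\leq q-2$.

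Suppose that $M$ has no expensive entry. Then $i$ is matched to $c_1$. If $h\leq q-2$ and $c_h$ is matched to a row other than $s_h$, then $s_h$ is matched into $J_h$. This leaves only $|I_h|-1$ columns of $J_h$ for the rows of $I_h$, so one of these rows is matched to $c_{h+1}$. By induction, $c_{q-1}$ is matched to a row of $I_{q-2}$, and so $s_{q-1}$ is matched to $j$. Hence $M$ has form (0).

Suppose that $M$ has an expensive entry. The probe has $q-1$ connectors, so $U(M)\geq0$. Equality means that $M$ uses all the connectors and exactly one expensive entry. Then $c_1$ and $s_{q-1}$ are taken, so the entries of $M$ in row $i$ and in column $j$ are both expensive. They must be the same entry $(i,j)$. Hence $M$ has form (1). The last statement is immediate.
\end{proof}

Next we break the ties within each form, by putting the weights of the staircase triangulation on each block. Give the rows of each $B_p$ the \newword{positions} $1,\cdots,b$ and the columns of each $B'_p$ the positions $1,\cdots,b'$. Give every $s_\gamma$ position $0$ and every $c_\gamma$ position $b'+1$. Let $V$ be a matrix with the following properties.
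\begin{itemize}
\item On a cheap entry whose row and column have positions $\alpha$ and $\beta$, the value of $V$ differs from $-\alpha\beta$ by less than $1/(2d)$.
\item The values of $V$ on the cheap entries are linearly independent over $\QQ$.
\item $V$ is zero on all other entries.
\end{itemize}

\begin{definition}
For a probe $\mu$, let $M^0_\mu$ and $M^1_\mu$ be the matchings of forms (0) and (1) that, for each $h$, match the indicated rows and columns in increasing order of position. The \newword{threshold} of $\mu$ is
$$\tau(\mu)=V(M^0_\mu)-V(M^1_\mu).$$
\end{definition}

Since $I_h$ is nonempty, the increasing matching does not use the expensive entry $(s_h,c_{h+1})$. So $M^0_\mu$ is indeed of form (0).

For example, take $q=3$, $k=1$, $l=3$, $I_1=\{i_1,i_2\}$ and $J_1=\{j_1,j_2\}$, listed in increasing order of position. Then
$$M^0_\mu=\{(i,c_1),(s_1,j_1),(i_1,j_2),(i_2,c_2),(s_2,j)\},\qquad M^1_\mu=\{(i,j),(s_1,c_1),(i_1,j_1),(i_2,j_2),(s_2,c_2)\}.$$
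Their union is the cycle
$$i\rightarrow c_1\rightarrow s_1\rightarrow j_1\rightarrow i_1\rightarrow j_2\rightarrow i_2\rightarrow c_2\rightarrow s_2\rightarrow j\rightarrow i .$$
In general, the union passes from $s_h$ through $J_h$ and $I_h$ to $c_{h+1}$ in the same way, for one $h$ after another. So it is always a single cycle through all rows and columns of the probe.

Let $R$ be a number that exceeds $|\tau(\mu)|+1$ for every probe $\mu$ and $|V_{ij}|$ for every entry. Given a value $\theta_e\in[-R,R]$ for each free entry $e$, let $\theta$ be the matrix with these values on the free entries and zeros elsewhere. Put
$$W(\theta)=3dR\cdot U+V+\theta .$$

\begin{lemma}
\label{lem:threshold}
Let $e$ be a free entry.
\begin{enumerate}
\item Different probes of $e$ have different thresholds.
\item Let $\mu$ be a probe of $e$. The unique optimal matching of $\mu$ for $W(\theta)$ is $M^0_\mu$ if $\theta_e>\tau(\mu)$, and $M^1_\mu$ if $\theta_e<\tau(\mu)$. This holds regardless of the other coordinates of $\theta$.
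\end{enumerate}
\end{lemma}

\begin{proof}
The matchings $M^0_\mu$ and $M^1_\mu$ are disjoint, and all entries of $M^0_\mu$ are cheap. Write $\tau(\mu)$ as a rational combination of the values of $V$ on cheap entries. This expression is unique, and the entries with coefficient $+1$ form $M^0_\mu$. So $\tau(\mu)$ determines $\mu$.

A matching has at most $d$ entries, so its weight under $V+\theta$ is at most $dR$ in absolute value. Since $U$ is an integer matrix, an optimal matching for $W(\theta)$ must minimize $U$. By Lemma~\ref{lem:coarse}, it has form (0) or (1). Matchings of form (0) contain no free entry, and those of form (1) contain only the free entry $e$. So within each form we only have to minimize $V$.

By the rearrangement inequality, $M^0_\mu$ and $M^1_\mu$ are the unique minimizers of $\sum(-\alpha\beta)$ within their forms, where the sum is over cheap entries. These sums are integers. Passing from $-\alpha\beta$ to $V$ changes the difference between two matchings by less than $1$. So $M^0_\mu$ and $M^1_\mu$ are also the unique minimizers of $V$ within their forms. Their weights under $W(\theta)$ are $V(M^0_\mu)$ and $V(M^1_\mu)+\theta_e$, which gives the second claim.
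\end{proof}

To see the difference between $M^0_\mu$ and $M^1_\mu$ in a determinant, we want them to have opposite signs. A probe has $L=q+\sum_h|I_h|$ rows. The number of probes of $e$ with a given $L$ does not depend on $e$. So we can fix a parity such that each free entry has at least $K^{q-2}/2$ probes in which $L$ has this parity. We call these probes \newword{good}. Let $\sigma$ be $(-1)^L$ on the free entries, for $L$ of the chosen parity, and $1$ on all other entries. As permutations, $M^0_\mu$ and $M^1_\mu$ differ by a cycle of length $L$, and together they contain exactly one free entry. Hence in a good probe the product of their signs is $(-1)^{L-1}(-1)^L=-1$.

We can now prove the lower bounds. For matroids we need many determinants to vanish at once, and for this we use the Poincar\'e--Miranda theorem.

\begin{theorem}[\cite{Kulpa}]
\label{thm:miranda}
Let $f_1,\cdots,f_F$ be continuous real functions on a box in $\RR^F$. Suppose that each $f_e$ is positive on one of the two facets orthogonal to the $e$-th axis and negative on the other. Then the functions have a common zero in the box.
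\end{theorem}

\begin{proposition}
\label{prop:lower}
Each of $\RT(n,d)$, $\OMt(n,d)$ and $\Mat(n,d)$ is at least $(K^{q-2}/2)^{F}$.
\end{proposition}

\begin{proof}
Choose a good probe $\mu_e$ for every free entry $e$. There are at least $(K^{q-2}/2)^F$ ways to do this. For each choice we are going to construct a triangulation, an oriented matroid and a matroid, each of which determines the choice. By Lemma~\ref{lem:threshold}, we can fix $0<\delta<1$ such that any two thresholds of the same entry differ by more than $2\delta$.

\begin{enumerate}
\item Put $\theta_e=\tau(\mu_e)+\delta$ for every $e$. By Lemma~\ref{lem:threshold}, the unique optimal matching of a probe $\mu$ of $e$ is $M^0_\mu$ if $\tau(\mu)\leq\tau(\mu_e)$, and $M^1_\mu$ otherwise. This stays true for a generic matrix $W$ close enough to $W(\theta)$. So $\mu_e$ has the largest threshold among the probes $\mu$ of $e$ in which $M^0_\mu$ is optimal. By Lemma~\ref{lem:matchings}, the regular triangulation $\Sub(W)$ determines every $\mu_e$.

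\item Take the same $W$ and a small $t>0$. By Lemma~\ref{lem:leading}, the oriented matroid of $\hat A(W,t)$ is tropically realizable, and it records the sign of the optimal matching of every minor. In a good probe $\mu$, this sign tells us which of $M^0_\mu$ and $M^1_\mu$ is optimal. As before, this determines every $\mu_e$.

\item Let $\theta$ range over the box given by $|\theta_e-\tau(\mu_e)|\leq\delta$ for all $e$. Put
$$f_e(\theta)=\det A(W(\theta),t)_{\mu_e}.$$
The unique optimal matching of $\mu_e$ is $M^0_{\mu_e}$ on the whole facet $\theta_e=\tau(\mu_e)+\delta$, and $M^1_{\mu_e}$ on the whole opposite facet. Every other probe of $e$ has the same unique optimal matching throughout the box. Take $t$ small enough that Lemma~\ref{lem:leading} applies to each of these finitely many pairs of a probe and a compact set. Then $f_e$ has opposite signs on the two facets, and the determinants of the other probes of $e$ do not vanish on the box. By Theorem~\ref{thm:miranda}, there is a $\theta$ in the box at which all $f_e$ vanish. For $A=A(W(\theta),t)$, the minor $\mu_e$ is the only probe of $e$ with determinant zero. So the matroid of $\hat A$ determines every $\mu_e$. \qedhere
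\end{enumerate}
\end{proof}

It remains to choose $q$ and compare the bounds.

\begin{theorem}
\label{thm:main}
Let $X(n,d)$ be any of $\RT(n,d)$, $\RS(n,d)$, $\OMt(n,d)$, $\OM(n,d)$ and $\Mat(n,d)$. As $d\to\infty$ we have, uniformly for $n\geq d$,
$$\log X(n,d)=\left(1+O\Big(\sqrt{\tfrac{\log d}{d}}\Big)\right)(n-1)(d-1)\log\binom{n+d-2}{d-1}.$$
\end{theorem}

\begin{proof}
Put $\varepsilon=\sqrt{(\log d)/d}$. We have $nd=(1+O(1/d))(n-1)(d-1)$ and $\log N\geq(d-1)\log2$. So the upper bounds follow from Propositions~\ref{prop:upper} and~\ref{prop:upperOM}.

For the lower bounds, take $q=\lfloor1/\varepsilon\rfloor$ and $\eta=10q/d$. For large $d$ we have $q\geq3$ and $b\geq b'\geq1$. Moreover $\eta=O(\varepsilon)$ and
$$b\geq(1-\eta)\frac nq,\qquad b'\geq(1-\eta)\frac dq .$$
It follows that $F\geq(1-O(\varepsilon))\,nd$.

To estimate $K$, let $H(x,y)=x\log(1+y/x)+y\log(1+x/y)$. This function is increasing in each variable and homogeneous of degree one. For positive integers $x$ and $y$ we have the standard bounds
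$$H(x,y)-\log(x+y+1)\leq\log\binom{x+y}{y}\leq H(x,y).$$
Since $K\geq\frac12\binom{b+b'}{b'}$, we get
$$\log(K^{q-2}/2)\geq(q-2)\Big(H(b,b')-\log\big(4(b+b'+1)\big)\Big).$$
Now $H(b,b')\geq b'\log(1+b/b')\geq b'\log2$. Therefore
$$\log\big(4(b+b'+1)\big)\leq\log(1+b/b')+\log\big(4(b'+1)\big)=O\Big(\frac{\log b'}{b'}\Big)H(b,b').$$
As $b'$ has order $\sqrt{d\log d}$, the right side is $O(\varepsilon)H(b,b')$. Finally,
$$H(b,b')\geq\frac{1-\eta}{q}\,H(n,d)\geq\frac{1-\eta}{q}\,\log N .$$
Hence $\log(K^{q-2}/2)\geq(1-O(\varepsilon))\log N$. Proposition~\ref{prop:lower} now gives the lower bound for $\RT$, $\OMt$ and $\Mat$, and so also for $\RS$ and $\OM$.
\end{proof}

\begin{corollary}
\label{cor:santos}
Let $n,d\geq2$ and $n+d\to\infty$. Then the number of regular triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and the number of realizable tropical oriented matroids with parameters $(n,d)$ are both
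$$\binom{n+d-2}{d-1}^{(1+o(1))(n-1)(d-1)}.$$
For $n=d$, both are $4^{(1+o(1))n^3}$.
\end{corollary}

\begin{proof}
By symmetry we may assume that $n\geq d$. By passing to subsequences, we may assume that $d\to\infty$ or that $d$ is fixed. The first case is Theorem~\ref{thm:main}. In the second case, $(n-1)(d-1)\log N=(1+o(1))(d-1)^2n\log n$. The upper bound is then Proposition~\ref{prop:upper}, and the lower bound is the estimate $\RT(n,d)=n^{(d-1)^2n+o(n)}$ of \cite{ACGG}. The last statement holds because $\binom{2n-2}{n-1}=4^{(1+o(1))n}$.
\end{proof}

\begin{corollary}
\label{cor:matroids}
On the ground set $[m]$, each of the following families has $2^{(1/4+o(1))m^3}$ members:
\begin{enumerate}
\item the realizable oriented matroids,
\item the tropically realizable oriented matroids,
\item the matroids representable over $\RR$,
\item the matroids representable over some field.
\end{enumerate}
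\end{corollary}

\begin{proof}
For the lower bounds, apply Theorem~\ref{thm:main} with $d=\lfloor m/2\rfloor$ and $n=m-d$. Then $(n-1)(d-1)=(1/4+o(1))m^2$ and $\log_2N=(1+o(1))m$.

For the upper bounds in the first three cases, duality lets us consider only realizable oriented matroids of rank $d\leq m/2$. Those of rank at most $1$ number at most $3^m$. For the others, use Proposition~\ref{prop:upperOM} with $nd\leq m^2/4$ and $N\leq2^m$, and sum over $d$. The upper bound in the last case is Nelson's bound $2^{m^3/4}$ for $m\geq12$ \cite{Nelson}.
\end{proof}

\section{Further Remarks}

Theorem~\ref{thm:main} also counts labeled order types of $n+d$ points in $\RR^{d-1}$, real or tropical. Indeed, take a matrix with entries $\pm t^a$ and divide each row by its first entry. This gives a point configuration whose coordinates have the same form, and it only reorients the oriented matroid. So the count drops by a factor of at most $2^{n+d}$, which is absorbed in the error term.

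Corollary~\ref{cor:santos} also shows that tropical hyperplane arrangements can need large coordinates. There are only $(2B+1)^{n^2}$ integer $n\times n$ matrices with entries in $[-B,B]$. Hence for almost all regular triangulations of $\Delta_{n-1}\times\Delta_{n-1}$, every integer matrix that induces the triangulation has an entry of absolute value at least $4^{(1-o(1))n}$.

Our estimates determine only the first order of the exponent. For $n=d$, the lower bound gives each entry $4^n e^{-O(\sqrt{n\log n})}$ possibilities on average, while the upper bound allows $4^n$ times a polynomial. The loss comes from the blocks, since we fix the entries inside them and use a few rows and columns to connect them. This leaves the following question.

\begin{question}
Is there a constant $c$ such that $\Delta_{n-1}\times\Delta_{n-1}$ has at least $(4^n/n^c)^{n^2}$ regular triangulations for all large $n$?
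\end{question}

\end{document}
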